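\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Induced Subgraphs, Quasirandomness\\ and a Deformed Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every vertex subset of a large graph contains about as many induced copies of a fixed graph $F$ as it would in the random graph $G(n,p)$. Simonovits and S\'os conjectured in 2003 that this forces quasirandomness whenever $F$ has at least four vertices. We disprove the conjecture by factoring a polynomial relative of the deformed exponential function, and we find all counterexamples on at most five vertices. We also show that the conjecture is close to the truth. For each $F$ it holds for all but finitely many $p$, and it holds for every $p$ if $F$ is large and sparse, and for almost all $F$.
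\end{abstract}

\section{A deformed binomial theorem.}

Take the expansion of $(1+z)^m$ and multiply its $k$th term by $r^{k(m-k)}$, where $r>0$. The result is the polynomial
\begin{equation}\label{eq:B}
B_m(z;r)=\sum_{k=0}^m\binom mk r^{k(m-k)}z^k .
\end{equation}
In enumeration, $B_m(1;2)$ is the number of properly two-colored graphs on $m$ labeled vertices. In statistical mechanics, $B_m$ is the partition function of the Ising model on the complete graph, and the circle theorem of Lee and Yang~\cite{LY} says that for $r<1$ all its zeros satisfy $|z|=1$.

A change of variables leads to analysis. We have $B_m(z;r)=J_m(r^{m-1}z)$, where $q=r^{-2}$ and
$$J_m(z)=\sum_{k=0}^m\binom mk q^{\binom k2}z^k .$$
These are the Jensen polynomials of the \emph{deformed exponential function} $\sum_k q^{\binom k2}z^k/k!$. For $0<q<1$ this function solves the pantograph equation $y'(z)=y(qz)$ and has only real zeros~\cite{MFB}. The polynomials obey a finite version of the same equation:
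\begin{equation}\label{eq:panto}
J_m'(z)=mJ_{m-1}(qz),\qquad J_m(z)=J_{m-1}(z)+zJ_{m-1}(qz).
\end{equation}

Shapira and Tyomkyn~\cite{ST} brought the deformed exponential into the theory of quasirandom graphs. It is the generating function of the clique densities of a random graph. On the other hand, the clique generating function of a complete multipartite graph is a product, with one factor for each part. By factoring the deformed exponential and realizing each factor as a part, they built graphs that are far from random and yet have the random density of every clique.

A similar factorization appears here in a different problem. Our target is $B_m$, and the graph that we assemble from its factors is the small graph whose copies are being counted.

\section{Quasirandom graphs and induced subgraphs.}

Fix $0<p<1$. Throughout, $(G_n)$ is a sequence of graphs whose number of vertices $n$ tends to infinity. It is \emph{$p$-quasirandom} if every vertex set $U$ spans $p|U|^2/2+o(n^2)$ edges. Here and below, error terms are uniform in $U$. Chung, Graham, and Wilson~\cite{CGW} showed that this property has many equivalent forms, and Simonovits and S\'os~\cite{SS1} added the following one.

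\begin{theorem}[\cite{SS1}]\label{thm:SS}
Let $F$ be a graph with $m$ vertices and $e\geq1$ edges. If every vertex set $U$ of $G_n$ contains $p^e|U|^m+o(n^m)$ labeled copies of $F$, then $(G_n)$ is $p$-quasirandom.
\end{theorem}

The copies in Theorem~\ref{thm:SS} need not be induced. A \emph{labeled induced copy} of $F$ is an injective map on $V(F)$ that preserves both edges and nonedges. A given injective map into the random graph $G(n,p)$ is such a copy with probability
$$\beta(p)=p^e(1-p)^{\binom m2-e}.$$
We say that $(G_n)$ has property $H(F,p)$ if every vertex set $U$ contains $\beta(p)|U|^m+o(n^m)$ labeled induced copies of $F$. Does $H(F,p)$ imply quasirandomness? Two obstacles were found in~\cite{SS2}.

\begin{example}
The equation $\beta(w)=\beta(p)$ usually has a second solution $\bar p\in(0,1)$; if there is none, we put $\bar p=p$. A $\bar p$-quasirandom sequence also has property $H(F,p)$.
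\end{example}

\begin{example}\label{ex:P3}
Let $F$ be the three-vertex path $P_3$, and let $p>2/3$. Split $n$ vertices into two halves. Join pairs independently, with probability $p$ inside each half and with probability $3p(1-p)/(3p-1)$ across. Almost surely the resulting sequence has property $H(F,p)$, but it is not quasirandom.
\end{example}

The first obstacle is harmless, and we build it into the definition.

\begin{definition}
A graph $F$ is \emph{exceptional at $p$} if some sequence with property $H(F,p)$ cannot be split into a $p$-quasirandom and a $\bar p$-quasirandom subsequence (one of which may be finite). It is \emph{exceptional} if it is exceptional at some $0<p<1$.
\end{definition}

Note that $F$ is exceptional at $p$ if and only if its complement is exceptional at $1-p$. Simonovits and S\'os proved that regular graphs are not exceptional, and they proposed that the second obstacle is confined to $P_3$ and its complement.

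\begin{conjecture}[Simonovits and S\'os~\cite{SS2}]
No graph on four or more vertices is exceptional.
\end{conjecture}

They also reduced the conjecture, for each $F$, to a system of polynomial equations. Shapira and Yuster~\cite{SY} obtained the desired conclusion for every $F$ from a stronger hypothesis, in which each vertex of $F$ is confined to its own prescribed set. Janson~\cite{Ja} recast these results in the language of graph limits and recorded the conjecture as open. For recent work on other restricted subgraph counts, see~\cite{Ja2,LL,WWY}. To our knowledge, the conjecture has remained undecided. Our first result is that it is false. We write $+$ for disjoint union.

\begin{theorem}\label{thm:counter}
Let $F=C_4+K_1$, and put
$$t=\Big(\frac{7+3\sqrt6}{5}\Big)^{1/2},\qquad r=\Big(\frac{1+4t^2}{5}\Big)^{1/4},\qquad p=\frac{r-1}{t-1}\approx0.370 .$$
Some sequence with property $H(F,p)$ has no quasirandom subsequence. In particular, $F$ is exceptional.
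\end{theorem}

We can list all the smallest counterexamples. The \emph{fork} is the star $K_{1,3}$ with one edge subdivided, and the \emph{banner} is $C_4$ with a pendant edge.

\begin{theorem}\label{thm:small}
No graph on four vertices is exceptional. The exceptional graphs on five vertices are $C_4+K_1$, the fork, the banner, and their complements.
\end{theorem}

Unlike $P_3$, these graphs fail only at isolated densities. This is true in general, so the conjecture becomes correct once finitely many densities are set aside for each graph.

\begin{theorem}\label{thm:generic}
A graph on $m\geq4$ vertices is exceptional at fewer than $4m^2$ values of $p$, and all these values are algebraic. In particular, the conjecture holds for every transcendental $p$.
\end{theorem}

For many graphs, no density has to be set aside.

\begin{theorem}\label{thm:allp}
Let $F$ be a graph on $m\geq4$ vertices.
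\begin{enumerate}
\item[(i)] If $F$ or its complement has two isomorphic components, or two components of odd order, then $F$ is not exceptional.
\item[(ii)] There is an absolute constant $m_0$ such that, if $m\geq m_0$ and $F$ or its complement has at most $m^2/(\log m)^6$ edges, then $F$ is not exceptional.
\item[(iii)] The proportion of exceptional graphs among the labeled graphs on $m$ vertices tends to $0$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

For instance, the fork is an exceptional tree, but only finitely many trees, or planar graphs, are exceptional.

\section{Proofs of the main results.}

\subsection{From graph sequences to polynomials.}

Let $u,v,s\in[0,1]$ and $A\subseteq V(F)$. Give a pair of vertices of $F$ the value $u$ if both lie in $A$, the value $v$ if neither does, and the value $s$ otherwise. Multiply together the values of the edges and one minus the values of the nonedges. Let $Q_k(u,v,s)$ be the average of this product over all sets $A$ of size $k$.

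The following reduction goes back to~\cite{SS2}; see also~\cite{Ja}. We include a proof along the lines of~\cite{Ja}, using standard facts about graphons~\cite{Lo}.

\begin{prop}[\cite{SS2,Ja}]\label{prop:two}
A graph $F$ on $m\geq2$ vertices is exceptional at $p$ if and only if there are $u,v,s\in[0,1]$, not all equal, such that
\begin{equation}\label{eq:Q}
Q_k(u,v,s)=\beta(p)\qquad\text{for }k=0,\dots,m.
\end{equation}
In that case, some sequence with property $H(F,p)$ has no quasirandom subsequence.
\end{prop}

\begin{proof}
Suppose that~\eqref{eq:Q} holds. Split $n$ vertices into two halves, and join pairs independently, with probability $u$ in the first half, $v$ in the second, and $s$ across. If $U$ meets the halves in $n_1$ and $n_2$ vertices, then the expected number of labeled induced copies of $F$ in $U$ is
$$\sum_{k=0}^m\binom mk Q_k(u,v,s)\,n_1^kn_2^{m-k}+O(n^{m-1})=\beta(p)|U|^m+O(n^{m-1}).$$
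One pair affects $O(n^{m-2})$ copies. By Azuma's inequality, a deviation of $\epsilon n^m$ has probability $e^{-\Omega(n^2)}$, so we may take a union bound over the $2^n$ sets $U$. Thus $H(F,p)$ holds almost surely. The edge densities in and between the halves tend to $u$, $v$, and $s$, so no subsequence is quasirandom.

Conversely, let $(G_n)$ show that $F$ is exceptional at $p$. Suitably labeled, some subsequence converges in cut norm to a graphon $W$ other than the constants $p$ and $\bar p$. Let $\Psi(x_1,\dots,x_m)$ be the symmetrization of
$$\prod_{ij\in E(F)}W(x_i,x_j)\prod_{ij\notin E(F)}(1-W(x_i,x_j)).$$
By the counting lemma, $\int_{U^m}(\Psi-\beta(p))=0$ whenever $U$ is a finite union of intervals. By inclusion--exclusion, the integral over any product of $m$ disjoint intervals vanishes too. Hence $\Psi=\beta(p)$ almost everywhere, and so $W$ is not constant. Since $W$ is symmetric, we can choose $x,y,y'\in(0,1)$ such that $(x,y)$ and $(x,y')$ are Lebesgue points of $W$ and $W(x,y)\neq W(x,y')$.

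Given $\epsilon>0$, take a large number $R=R(\epsilon,m)$, and sample $R$ random points from a very short interval around each of $x,y,y'$. With positive probability, $\Psi=\beta(p)$ on all $m$-tuples of distinct sample points, and the values of $W$ between the first group and the other two are within $\epsilon$ of $W(x,y)$ and $W(x,y')$, respectively. By Ramsey's theorem, each group contains $m$ points between which $W$ varies by at most $\epsilon$. Letting $\epsilon\to0$ along a subsequence, we obtain two solutions $(u,v,W(x,y))$ and $(u,v',W(x,y'))$ of~\eqref{eq:Q}. At least one of them is not a constant triple.
\end{proof}

If $F$ is complete or edgeless, then the equations with $k=0,1,m$ give $u=v=s=p$, so $F$ is not exceptional. \emph{From now on, $F$ has $m\geq4$ vertices, at least one edge, and at least one nonedge.} We write $d_1,\dots,d_m$ for its degrees and $\rho=e/\binom m2$ for its density.

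\begin{lemma}\label{lem:uv}
Every solution of~\eqref{eq:Q} has $u=v\in\{p,\bar p\}$.
\end{lemma}

\begin{proof}
Since $Q_m=\beta(u)$ and $Q_0=\beta(v)$, we have $u,v\in\{p,\bar p\}$. Suppose that $u\neq v$, and consider
$$g(w)=\frac1m\sum_{i=1}^m\Big(\frac sw\Big)^{d_i}\Big(\frac{1-s}{1-w}\Big)^{m-1-d_i},\qquad 0<w<1.$$
Then $g(v)=Q_1/Q_0=1$ and $g(u)=Q_{m-1}/Q_m=1$. If $s\in\{0,1\}$, then $g$ is a multiple of a strictly monotone function, which is impossible. So $0<s<1$. Now $g$ is strictly convex and $g(s)=1$, whence $s\in\{u,v\}$. By symmetry we may assume that $s=v$. The weighted AM--GM inequality then gives
$$\frac{Q_2}{Q_0}=\rho\,\frac uv+(1-\rho)\frac{1-u}{1-v}>\Big(\frac{\beta(u)}{\beta(v)}\Big)^{1/\binom m2}=1,$$
a contradiction.
\end{proof}

Next we need to know that the zeros of $B_m$ do not collide. This is a standard consequence of~\eqref{eq:panto}.

\begin{lemma}\label{lem:simple}
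If $r>0$ and $r\neq1$, then all zeros of $B_m(z;r)$ are simple.
\end{lemma}

\begin{proof}
Let $q=r^{-2}$. By~\eqref{eq:panto}, a multiple zero $z$ of $J_m$ is nonzero and satisfies $J_{m-1}(z)=J_{m-1}(qz)=0$. For $q>1$ this cannot happen, since by the Lee--Yang theorem all zeros of $J_{m-1}$ have the same modulus.

For $q<1$ we show by induction that $J_k(-x)$ has $k$ positive zeros, with consecutive ratios greater than $1/q$. This is clear for $k=1$. Let $x_1<\dots<x_{k-1}$ be the zeros of $J_{k-1}(-x)$. By~\eqref{eq:panto}, $J_k(-x)$ has sign $(-1)^i$ at both $x_i$ and $x_i/q$. It is positive at $0$ and has sign $(-1)^k$ for large $x$. So it has a zero in each of the intervals $(0,x_1),(x_1/q,x_2),\dots,(x_{k-1}/q,\infty)$, as required.
\end{proof}

For $A\subseteq V(F)$, let $\partial(A)$ be the number of edges with exactly one end in $A$. Define
$$a_k(t)=\sum_{|A|=k}t^{\partial(A)},\qquad b_k(t)=\frac{a_k(t)}{\binom mk},\qquad Z_F(z;t)=\sum_{k=0}^ma_k(t)z^k .$$
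The polynomial $Z_F$ is the Ising partition function of $F$. It is palindromic in $z$, and it is the product of the corresponding polynomials of the components of $F$. It plays the role that the clique generating function has in~\cite{ST}.

\begin{lemma}\label{lem:key}
The graph $F$ is exceptional at $p$ if and only if there are $t,r>0$ with $t\neq1$ such that
\begin{equation}\label{eq:key}
Z_F(z;t)=B_m(z;r),\qquad\text{that is,}\qquad b_k(t)=r^{k(m-k)}\ \text{ for all }k,
\end{equation}
and $(r-1)/(t-1)\in\{p,\bar p\}$. Moreover, whenever~\eqref{eq:key} holds with $t\neq1$, the number $r$ lies strictly between $1$ and $t$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:two} and Lemma~\ref{lem:uv}, we are looking for solutions $(u,u,s)$ of~\eqref{eq:Q} with $u\in\{p,\bar p\}$ and $s\neq u$. For $s<1$, put
$$r=\frac{1-u}{1-s},\qquad t=\frac{s(1-u)}{u(1-s)}.$$
Then $r=1-u+ut$ and $Q_k(u,u,s)=\beta(u)\,b_k(t)\,r^{-k(m-k)}$. So~\eqref{eq:Q} is equivalent to~\eqref{eq:key}, and $s\neq u$ is equivalent to $t\neq1$.

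We must exclude $s=0$; the case $s=1$ then follows by complementation. If $s=0$, then $t=0$ and $r<1$, and~\eqref{eq:key} reads $\prod_i(1+z^{m_i})=B_m(z;r)$, where the $m_i$ are the orders of the components of $F$. By Lemma~\ref{lem:simple}, the $m_i$ are distinct. The coefficients of $z$ and $z^2$ are positive, so both equal $1$. Thus $mr^{m-1}=1=\binom m2r^{2m-4}$. Eliminating $r$ gives $(m-1)^{m-1}=2^{m-1}m^{m-3}$, which is false for $m\geq4$ because $m-1$ and $m$ are coprime.

Finally, suppose that~\eqref{eq:key} holds with $t,r>0$ and $t\neq1$. The average $r^{m-1}=\frac1m\sum_it^{d_i}$ lies strictly between $1$ and $t^{m-1}$. Hence $u=(r-1)/(t-1)$ and $s=ut/r$ are distinct numbers in $(0,1)$, and the formulas above return $t$ and $r$.
\end{proof}

We call a pair $t,r>0$ satisfying~\eqref{eq:key} with $t\neq1$ a \emph{solution} for $F$. Thus $F$ is exceptional exactly when it has a solution. The mean of $\partial(A)$ over the sets of size $k$ is $\rho k(m-k)$. If $F$ is regular, the equation for $k=1$ gives $r=t^\rho$, and then AM--GM gives $b_2(t)>r^{2(m-2)}$. This recovers the theorem of~\cite{SS2} that regular graphs are not exceptional.

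\subsection{Factoring the deformed binomial.}

By Lemma~\ref{lem:key}, a counterexample can be built by factoring $B_m$ and realizing each factor as a component.

\begin{proof}[Proof of Theorem~\ref{thm:counter}.]
We have
$$B_5(z;r)=(1+z)\big(1+(5r^4-1)z+(10r^6-5r^4+1)z^2+(5r^4-1)z^3+z^4\big).$$
The linear factor is $Z_{K_1}$. We match the quartic factor with
$$Z_{C_4}(z;t)=1+4t^2z+(4t^2+2t^4)z^2+4t^2z^3+z^4 .$$
Writing $w=t^2$, we need $5r^4=1+4w$ and $5r^6=w(4+w)$. A positive $r$ satisfying both equations exists if and only if
$$0=5w^2(4+w)^2-(1+4w)^3=(w-1)^2(5w^2-14w-1).$$
The root $w=(7+3\sqrt6)/5$ gives the values of $t$ and $r$ in the statement. Now apply Lemma~\ref{lem:key} and Proposition~\ref{prop:two}.
\end{proof}

The resulting graphs have density $p\approx0.370$ inside two halves and density $pt/r\approx0.499$ between them. The factorization can also be used to rule graphs out.

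\begin{proof}[Proof of Theorem~\ref{thm: allp}(i).]
By complementation, we may assume that the two components belong to $F$. Isomorphic components contribute the same nonconstant factor to $Z_F$. A component of odd order contributes a palindromic polynomial of odd degree, which vanishes at $z=-1$. In both cases $Z_F(z;t)$ has a multiple zero. Since $r\neq1$ in any solution, Lemma~\ref{lem:simple} shows that there is no solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}.]
Every graph on four vertices except $P_4$ is covered by Theorem~\ref{thm:allp}(i). For $P_4$ we have $b_1=t(1+t)/2$ and $b_2=t(1+t+t^2)/3$. A solution must satisfy $b_1^4=b_2^3$, that is,
$$-16-21t+12t^2+50t^3+12t^4-21t^5-16t^6=0.$$
This polynomial has two sign changes and a double root at $t=1$. By Descartes' rule of signs, it has no other positive root.

For $m=5$, the system~\eqref{eq:key} amounts to $b_1=r^4$ and $b_2=r^6$. So solutions correspond to the positive roots $t\neq1$ of $\Phi=4a_1^3-5a_2^2$. Since $b_k(1)=1$ and $b_k'(1)=\rho k(5-k)$, the root $t=1$ is always at least double.

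Up to complementation, there are $18$ graphs on five vertices. The cycle $C_5$ is regular, and Theorem~\ref{thm:allp}(i) covers $5K_1$, $K_2+3K_1$, $2K_2+K_1$, $P_3+2K_1$, and $K_3+2K_1$. The other twelve appear below. The \emph{paw} is a triangle with one pendant edge, the \emph{bull} is a triangle with two disjoint pendant edges, and $K_4^-$ is $K_4$ minus an edge. The coefficients of $\Phi$ are listed in increasing order of degree, starting with the first nonzero one.

\begin{center}\footnotesize
\begin{tabular}{llll}
$F$ & $a_1$ & $a_2$ & coefficients of $\Phi$\\ \hline
$K_{1,3}+K_1$ & $1+3t+t^3$ & $3t+6t^2+t^3$ & $4,36,63,-60,-138,48,7,36,0,4$\\
$P_4+K_1$ & $1+2t+2t^2$ & $4t+4t^2+2t^3$ & $4,24,-8,-32,-16,16,12$\\
$P_3+K_2$ & $4t+t^2$ & $1+2t+5t^2+2t^3$ & $-5,-20,-70,136,27,-52,-16$\\
paw${}+K_1$ & $1+t+2t^2+t^3$ & $t+4t^2+5t^3$ & $4,12,31,24,-34,-92,-33,60,24,4$\\
$K_3+K_2$ & $2t+3t^2$ & $1+3t^2+6t^3$ & $-5,0,-30,-28,99,36,-72$\\
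$P_5$ & $2t+3t^2$ & $2t+3t^2+4t^3+t^4$ & $-20,-28,19,76,-2,-40,-5$\\
$K_{1,4}$ & $4t+t^4$ & $6t^2+4t^3$ & $256,-180,-240,112,0,0,48,0,0,4$\\
bull & $2t+t^2+2t^3$ & $3t^2+4t^3+3t^4$ & $32,3,0,-70,0,3,32$\\
$K_4^-+K_1$ & $1+2t^2+2t^3$ & $2t^2+6t^3+2t^4$ & $4,0,24,24,28,-24,-140,-24,76,32$\\ \hline
$C_4+K_1$ & $1+4t^2$ & $8t^2+2t^4$ & $4,0,48,0,-128,0,96,0,-20$\\
fork & $3t+t^2+t^3$ & $t+5t^2+3t^3+t^4$ & $-5,58,-47,-16,-19,18,7,4$\\
banner & $t+3t^2+t^3$ & $3t^2+5t^3+t^4+t^5$ & $4,-9,-30,25,40,-19,-6,-5$
\end{tabular}
\end{center}

Each of the first nine rows has two sign changes, so these graphs have no solution. We have already dealt with $C_4+K_1$. For the fork and the banner, $\Phi(1/2)$ and the first nonzero coefficient have opposite signs, so $\Phi$ has a root in $(0,1/2)$.
\end{proof}

\subsection{The general case.}

For larger $m$ we use the arithmetic of the system~\eqref{eq:key}. We may assume that $F$ is not regular. The coefficients of $b_1$ are nonnegative and sum to $1$, and at least two of them are nonzero. So some prime $\ell$ divides one of their denominators. Let $\alpha_k$ be the exponent of $\ell$ in the least common denominator of the coefficients of $b_k$. As $b_k(1)=1$, the number $-\alpha_k$ is the least $\ell$-adic valuation of a coefficient of $b_k$. By Gauss's lemma, these exponents add when the polynomials are multiplied. Also, $\ell^{\alpha_k}$ divides $\binom mk$, and a prime power dividing $\binom mk$ is at most $m$. Therefore
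\begin{equation}\label{eq:alpha}
\alpha_0=0,\qquad \alpha_1\geq1,\qquad 0\leq\alpha_k\leq\log_2m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generic}.]
In any solution, $t$ is a root of $b_1^{2(m-2)}-b_2^{m-1}$. Suppose that this polynomial is identically zero. Then $2(m-2)\alpha_1=(m-1)\alpha_2$, so $m-1$ divides $2\alpha_1$. For $m\geq6$ this gives $2^{\alpha_1}>m$, while for $m=4$ and $m=5$ it gives $\alpha_1\geq3$ and $\alpha_1\geq2$, respectively. Each case contradicts the fact that $\ell^{\alpha_1}$ divides $m$.

So $t$ is a root of a nonzero rational polynomial of degree less than $2m^2$. Each such $t$ determines the algebraic numbers $r=b_1(t)^{1/(m-1)}$ and $u=(r-1)/(t-1)$. It accounts for at most two values of $p$, namely the solutions of $\beta(p)=\beta(u)$, and these are algebraic as well.
\end{proof}

The rest of Theorem~\ref{thm:allp} relies on heights; see~\cite[Chapter 1]{BG} for the following facts. The \emph{Mahler measure} $M(\xi)$ of a nonzero algebraic number $\xi$ is $|c|\prod_i\max(1,|\xi_i|)$, where $c$ is the leading coefficient of its minimal polynomial over $\mathbb Z$ and the $\xi_i$ are the roots. It is at least the absolute value of the leading coefficient and of the constant coefficient. It is at most the sum of the absolute values of the coefficients of any nonzero integer polynomial vanishing at $\xi$.

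Let $K$ be a number field of degree $D$. For a place $\nu$ of $K$, let $|\cdot|_\nu$ extend the usual real or $\ell$-adic absolute value on $\Q$, and let $n_\nu$ be the local degree. The $n_\nu$ above any one place of $\Q$ sum to $D$. For $\xi\in K^\times$, the product formula gives
\begin{equation}\label{eq:height}
\frac D{\deg\xi}\log M(\xi)=\sum_\nu n_\nu\max(0,\log|\xi|_\nu)=\frac12\sum_\nu n_\nu\big|\log|\xi|_\nu\big| .
\end{equation}
We need one deeper result, a form of Dobrowolski's theorem.

\begin{prop}[\cite{Do,Vo}]\label{prop:Do}
There is an absolute constant $c>0$ such that every nonzero algebraic number $\xi$ of degree $d$ that is not a root of unity satisfies $\log M(\xi)\geq c/(\log3d)^3$.
\end{prop}

\begin{lemma}\label{lem:height}
Let $m$ be sufficiently large, let $j\in\{0,1\}$, and put $h=\lfloor m/2\rfloor$ and $\kappa=h(m-h)$. Suppose that
\begin{equation}\label{eq:disc}
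|2\partial(A)-j\kappa|\leq\frac{2m^2}{(\log m)^6}\qquad\text{whenever }|A|=h.
\end{equation}
Then every solution for $F$ satisfies $r^2=t^j$.
\end{lemma}

\begin{proof}
We first bound the degree and the measure of $t$. Put $L=\lceil\log_2m\rceil$. By~\eqref{eq:key}, $t$ is a root of each of the polynomials
$$R_k=b_{k+1}b_{k-1}b_1^2-b_k^2b_2,\qquad 1\leq k<2L.$$
Suppose that all of them are identically zero. Then $\alpha_{k+1}-2\alpha_k+\alpha_{k-1}$ is an integer $\gamma$ independent of $k$, so $\alpha_k=k\alpha_1+\gamma\binom k2$ for $k\leq2L$. By~\eqref{eq:alpha},
$$|\gamma|L^2=|\alpha_{2L}-2\alpha_L|\leq2L,$$
which forces $\gamma=0$. But then $\alpha_{2L}=2L\alpha_1>L$, contrary to~\eqref{eq:alpha}.

Hence some $R_k$ is nonzero. Its degree is at most $4Lm$. Multiplying by an integer no larger than $m^{8L}$ clears its denominators, and then the absolute values of its coefficients sum to at most $2m^{8L}$. So $K=\Q(t)$ has degree $D=O(m\log m)$, and $\log M(t)=O(\log^2m)$.

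Now let $\xi=r^2/t^j$. It lies in $K$, because $r^2=b_1(t)^2/b_2(t)$. We have
$$\xi^\kappa=b_h(t)^2\,t^{-j\kappa}=\binom mh^{-2}\sum_{|A|=|A'|=h}t^{\partial(A)+\partial(A')-j\kappa}.$$
By~\eqref{eq:disc}, every exponent on the right has absolute value at most $\epsilon\kappa$, where $\epsilon=10/(\log m)^6$. At an archimedean place, the triangle inequality gives
$$\log|\xi|_\nu\leq\epsilon\,\big|\log|t|_\nu\big| .$$
At a finite place we have $|\binom mh|_\nu\geq1/m$, so
$$\log|\xi|_\nu\leq\epsilon\,\big|\log|t|_\nu\big|+\frac{2\log m}\kappa .$$

The last term is needed only for a few primes. Call a prime \emph{bad} if it divides $m$, or the leading or constant coefficient of the minimal polynomial of $t$. There are at most $\log_2(mM(t)^2)=O(\log^2m)$ bad primes. At a place above any other prime we have $|t|_\nu=|m|_\nu=1$, and the identity $\xi^{m-1}=b_1(t)^2t^{-j(m-1)}$ gives $|\xi|_\nu\leq1$. Summing over all places and using~\eqref{eq:height} for both $\xi$ and $t$, we get
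$$\log M(\xi)\leq2\epsilon\log M(t)+O(\log^2m)\cdot\frac{2D\log m}\kappa=O\Big(\frac1{\log^4m}\Big).$$
Since $\deg\xi\leq D=O(m\log m)$, Proposition~\ref{prop:Do} shows that $\xi$ is a root of unity when $m$ is large. It is a positive real number, so $\xi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}(ii) and (iii).]
For (ii), we may assume that $F$ itself has at most $m^2/(\log m)^6$ edges. Then~\eqref{eq:disc} holds with $j=0$, so any solution has $r=1$. This contradicts the last assertion of Lemma~\ref{lem:key}.

For (iii), let $F=G(m,1/2)$. By Hoeffding's inequality and a union bound, with probability at least $1-2^{m+1}e^{-2m}$ we have $|2\partial(A)-\kappa|\leq m^{3/2}$ for all sets $A$ of size $h$. So it suffices to bound the probability that $F$ is irregular and has a solution with $r^2=t$.

In such a solution, the equation for $k=1$ reads
$$\frac1m\sum_{i=1}^mt^{\,d_i-(m-1)/2}=1.$$
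The left side is strictly convex in $\log t$ and equals $1$ at $t=1$. Hence the degree sequence allows at most one value $t\neq1$. Put $w_i=t^{d_i}$ and $Y=\sum_{ij\in E(F)}w_iw_j$. The equation for $k=2$ reads
$$\sum_{i<j}w_iw_j+(t^{-2}-1)Y=\binom m2t^{m-2}.$$
So $Y$ must take one particular value, which also depends only on the degree sequence.

Fix $\lfloor m/4\rfloor$ disjoint quadruples of vertices in advance. Call a quadruple $(i,j,k,l)$ \emph{switchable} if the edges among the pairs $ij,jk,kl,li$ are exactly $\{ij,kl\}$ or exactly $\{jk,li\}$. Exchanging these two patterns preserves all degrees and changes $Y$ by $\pm(w_i-w_k)(w_j-w_l)$. Call a switchable quadruple \emph{good} if $d_i\neq d_k$ and $d_j\neq d_l$, so that this change is nonzero.

The quadruples are switchable independently with probability $1/8$, and two given vertices have equal degrees with probability $O(m^{-1/2})$. By the Chernoff and Markov inequalities, with probability $1-o(1)$ there are at least $m/50$ good quadruples.

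Switching a good quadruple does not change which quadruples are good. The graphs on our vertex set therefore split into classes, each consisting of the $2^g$ graphs obtained from one graph by switching any subset of its $g$ good quadruples. All graphs in a class have the same degree sequence. If this sequence allows a value $t\neq1$, then on the class $Y$ is a constant plus a sum of $g$ nonzero real numbers with arbitrary signs. By Erd\H os's solution of the Littlewood--Offord problem~\cite{Er}, at most $\binom g{\lfloor g/2\rfloor}=O(2^g/\sqrt g)$ choices of signs give the required value. Thus $F$ is exceptional with probability $o(1)$.
\end{proof}

\begin{remark}
The system~\eqref{eq:key} has $\lfloor m/2\rfloor$ equations and two unknowns. This explains why $P_3$ fails on an interval of densities, while the examples on five vertices fail at isolated ones. For $m\geq6$ the system is overdetermined, and we do not know whether any graph on six or more vertices is exceptional.
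\end{remark}

\end{document}
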